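\documentclass[aps,preprint,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{The trilinear Higgs self-coupling at a 100 TeV hadron collider\\
from a background-independent transfer of LHC analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for a gluon-fusion signal, 100 TeV $pp$ data can be converted
into LHC data of a larger luminosity, whatever the composition of the
background. The conversion is exact in the leading-order parton model, under
two monotonicity conditions on the parton distributions and for an idealized
detector with LHC performance over a wider rapidity range. For Higgs-pair
production the luminosity is multiplied by at least 19 relative to 14 TeV and
22 relative to 13 TeV. We apply this to the ATLAS $b\bar b\gamma\gamma$ and
$b\bar b\tau^+\tau^-$ projections and to the jet-free $4b$ analysis of Yang and
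Li, which gives the largest contribution. The statistical precision on the
trilinear Higgs self-coupling is then $5.3\%$ with 3 ab$^{-1}$ and $1.7\%$ with
30 ab$^{-1}$ at 68\% CL. Earlier projections for comparable detectors give
$7.5\%$ and $2.5$--$3.2\%$, respectively. For a calorimeter with a 3 GeV
di-jet mass resolution, the projection with 30 ab$^{-1}$ improves from $1.8\%$
to $1.3\%$. These figures exclude systematic uncertainties and any additional
degradation from pile-up.
\end{abstract}

\maketitle

\section{Introduction}

The couplings of the 125 GeV Higgs boson to gauge bosons and heavy fermions
agree with the Standard Model (SM), but its potential is still almost untested.
The first unknown coefficient is the trilinear Higgs self-coupling (THSC),
which we denote by $\lambda_{3H}$ in units of its SM value. It is probed
directly by Higgs-pair production.

The ATLAS Run 2 combination gives $-1.2<\lambda_{3H}<7.2$ at 95\% confidence
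level (CL)~\cite{atlasrun2}. At the high-luminosity LHC, ATLAS and CMS together
expect an uncertainty of $^{+29}_{-26}\%$~\cite{hllhc}. A linear collider at
550 GeV could reach 11\%~\cite{lc}, and a 10 TeV muon collider about
5\%~\cite{muon}.

At 100 TeV, Park, Chang, Cheung and Lee obtained a statistical precision of
$7.5\%$ with 3 ab$^{-1}$ from a boosted decision tree (BDT) analysis of
$HH\to b\bar b\gamma\gamma$~\cite{park}. With 30 ab$^{-1}$, Mangano, Ortona and
Selvaggi found $3.4$--$7.8\%$ from three channels, with a statistical error of
$3.0\%$ in their best scenario~\cite{mos}. A later $b\bar b\gamma\gamma$
study~\cite{fcc} reaches $3.6\%$, or about $2\%$ with a much better
calorimeter. Its statistical error is $3.2\%$ for the default detector, and
$2.5\%$ ($1.8\%$) for an $M_{bb}$ resolution of 10 (3) GeV. The
$b\bar b\tau^+\tau^-$ and $4b$ channels add little to these figures, having been
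estimated at roughly $10\%$ and $20\%$; see Ref.~\cite{mos} and references
therein.\footnote{A more recent note studies $b\bar b\tau^+\tau^-$ at 84 TeV
with graph neural networks~\cite{gnn}. We could not consult its numerical
result and make no comparison with it. It would replace the
$b\bar b\tau^+\tau^-$ entry below, and our $4b$ entry would add to it.}

LHC analyses of these two channels have since improved
considerably~\cite{hllhc,yangli}, and one would like to carry the improvements
over to 100 TeV. Extrapolation by parton luminosities is a standard
idea~\cite{ehlq,reach,ttw}. It usually requires the partonic composition of the
background and assumes an unchanged acceptance. For a multivariate analysis the
composition is seldom published, and the rapidity distributions at the two
energies are quite different.

In this work we remove both difficulties. We construct a map that turns 100 TeV
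data into LHC data of a larger luminosity, so that any LHC analysis can be
applied unchanged. In statistical language this is a comparison of experiments
in the sense of Blackwell~\cite{blackwell}. The resulting statistical precision
is $5.3\%$ with 3 ab$^{-1}$ and $1.7\%$ with 30 ab$^{-1}$. The LHC analyses
are those of Refs.~\cite{hllhc,yangli}; the transfer and its consequences are
new. We have run no simulation, and all our numbers follow from published ones
by the arithmetic shown.

\section{Event transfer and likelihood analysis}

Consider an analysis with Poisson bins of expected contents
$n_k(\lambda_{3H})$. For SM data its expected value of $-2\Delta\ln L$
is~\cite{cowan}
\begin{equation}
q(\lambda_{3H})=2\sum_k\left[n_k(\lambda_{3H})-n_k(1)
-n_k(1)\ln\frac{n_k(\lambda_{3H})}{n_k(1)}\right].
\label{eq:q}
\end{equation}
Near the SM value $q\simeq I\,(\lambda_{3H}-1)^2$, where
$I=\sum_k n_k'(1)^2/n_k(1)$ is the Fisher information. For large samples the
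68\% CL error is $\delta\lambda_{3H}=I^{-1/2}$. Both $q$ and $I$ are
proportional to the luminosity and add over disjoint channels.

Let $E_1$ be the LHC energy, $E_2=100$ TeV and $\Delta=\ln(E_2/E_1)\simeq2$. A
parton collision with energy $Q$ and rapidity $y$ at collider $a=1,2$ has
momentum fractions $x_\pm=e^{u_a\pm y}$, where $u_a=\ln(Q/E_a)$. At a fixed
factorization scale we write $G(\ln x)=xg(x)$ for the gluon distribution and
$h_i=f_i/g$ for each parton $i$, so that $h_g=1$. The gluon luminosity, its
normalized rapidity distribution and its ratio between the colliders are
\begin{equation}
\begin{gathered}
\Phi(u)=\int dy\,G(u+y)G(u-y)\,,\\
p_a(y)=\frac{G(u_a+y)G(u_a-y)}{\Phi(u_a)}\,,\qquad
R(Q)=\frac{\Phi(u_2)}{\Phi(u_1)}\,.
\end{gathered}
\end{equation}
We make four assumptions.
\begin{itemize}
\item[(A1)] For luminosity $\mathcal L$, events form a Poisson process with mean
\begin{equation}
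dN_a=2\mathcal L\,\Phi(u_a)\,p_a(y)\sum_{ij}h_i(x_+)h_j(x_-)\,
d\hat\sigma_{ij}(\omega|Q)\;d\ln Q\,dy\,.
\label{eq:dN}
\end{equation}
Here $\omega$ is the final state in the partonic rest frame. The cross sections
$d\hat\sigma_{ij}\ge0$ contain the signal and all backgrounds, and do not depend
on the collider energy. This is the leading-order parton model.
\item[(A2)] Only $d\hat\sigma_{gg}$ depends on $\lambda_{3H}$, and only for
$Q\ge Q_0=2M_H$.
\item[(A3)] $\ln G$ is concave, and each $h_i(x)$ is non-decreasing.
\item[(A4)] The 100 TeV detector measures $Q$ and $y$. Its record of an event
can be degraded into the record that the LHC detector would make of the same
event, boosted along the beam by at most $\Delta$ in rapidity.
\end{itemize}
Assumption (A3) says that the gluon steepens, and quarks gain in importance, as
$x$ grows. It holds exactly for $xf_i\propto x^{-a_i}(1-x)^{b_i}$ with
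$a_i\le a_g$ and $0\le b_i\le b_g$, and is an approximation for fitted
distributions. Assumption (A4) asks for the performance of the central LHC
detector, $|\eta|<2.5$, out to $|\eta|\simeq4.5$, with unchanged trigger
thresholds. The reference 100 TeV detector extends to $|\eta|=6$~\cite{mos}. We
discuss departures from these assumptions in Sec.~\ref{sec:results}.

At each $Q$, let $T$ be the increasing map that carries $p_2$ into $p_1$,
\begin{equation}
\int_{-\infty}^{T(y)}p_1(z)\,dz=\int_{-\infty}^{y}p_2(z)\,dz\,.
\label{eq:T}
\end{equation}
We prove in Appendix~\ref{app:map} that the concavity of $\ln G$ implies
\begin{equation}
|T(y)-y|\le\Delta\,,\qquad
R(Q)\ge R_0\equiv R(Q_0)\quad\text{for }Q\ge Q_0\,.
\label{eq:lemma}
\end{equation}
Now process the 100 TeV data as in Table~\ref{tab:steps}.

\begin{table}[t]
\caption{The steps that convert 100 TeV data into LHC data. None of them
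depends on $\lambda_{3H}$.}
\label{tab:steps}
\begin{tabular}{|c|l|}
\hline
Step & ~Operation\\
\hline\hline
1 & ~Discard events with $Q<Q_0$. Keep each other event with probability $R_0/R(Q)$.~\\
2 & ~Boost each kept event from rapidity $y$ to $y'=T(y)$.\\
3 & ~Degrade its record to that of the LHC detector.\\
4 & ~Add simulated LHC events: all those with $Q<Q_0$, and the deficit (\ref{eq:deficit}).\\
5 & ~Run the LHC analysis unchanged.\\
\hline
\end{tabular}
\end{table}

\medskip\noindent
\textbf{Transfer theorem.} \textit{Under (A1)--(A4), for every value of
$\lambda_{3H}$ and every background, steps 1--4 turn a 100 TeV sample of
luminosity $\mathcal L$ into a sample distributed exactly as LHC data of
luminosity $R_0\mathcal L$. At equal luminosities, every LHC analysis therefore
has a 100 TeV counterpart with}
\begin{equation}
q_{100}(\lambda_{3H})=R_0\,q_{\rm LHC}(\lambda_{3H})\,,\qquad
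I_{100}=R_0\,I_{\rm LHC}\,.
\label{eq:main}
\end{equation}

To prove this, note first that steps 1 and 3 are possible by
Eq.~(\ref{eq:lemma}) and (A4). Independent thinning, mapping and superposition
take Poisson processes into Poisson processes~\cite{kingman}, so we need only
compare the means. Step 1 replaces $\Phi(u_2)$ in Eq.~(\ref{eq:dN}) by
$R_0\Phi(u_1)$. Step 2 replaces $p_2(y)\,dy$ by $p_1(y')\,dy'$. For $Q\ge Q_0$
the mean becomes
\begin{equation}
2R_0\mathcal L\,\Phi(u_1)\,p_1(y')\sum_{ij}h_i(x_+)h_j(x_-)\,
d\hat\sigma_{ij}\;d\ln Q\,dy'\,,
\label{eq:after}
\end{equation}
where $x_\pm=e^{u_2\pm y}$ are still the original momentum fractions. An LHC
collision with the same $Q$ and $y'$ has
\begin{equation}
x'_\pm=e^{u_1\pm y'}=x_\pm\,e^{\Delta\pm(y'-y)}\ \ge\ x_\pm\,,
\end{equation}
again by Eq.~(\ref{eq:lemma}). The LHC mean at luminosity $R_0\mathcal L$
exceeds Eq.~(\ref{eq:after}) by
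\begin{equation}
2R_0\mathcal L\,\Phi(u_1)\,p_1(y')\sum_{ij}
\left[h_i(x'_+)h_j(x'_-)-h_i(x_+)h_j(x_-)\right]
d\hat\sigma_{ij}\;d\ln Q\,dy'\,.
\label{eq:deficit}
\end{equation}
Each bracket is non-negative by (A3), and the $gg$ bracket vanishes. By (A2),
the deficit (\ref{eq:deficit}) is thus a non-negative rate independent of
$\lambda_{3H}$. So is the whole LHC rate below $Q_0$. Both can be supplied in
step 4, after which the means agree. This completes the proof.

Steps 1 and 4 can only lose information, so an optimal 100 TeV analysis does at
least as well as Eq.~(\ref{eq:main}). The bound can be sharpened without
knowing anything more about the background. Let $\nu_k(Q)$ be the spectrum in
$Q$ of bin $k$ at the LHC, and $\nu_k'(Q)$ its derivative with respect to
$\lambda_{3H}$. If all events above $Q_0$ are kept, the same proof with $R(Q)$
in place of $R_0$ produces the spectrum $R(Q)\nu_k(Q)$. A fit in $k$ and $Q$
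then has
\begin{equation}
I_{100}=\sum_k\int_{Q_0} dQ\,R\,\frac{\nu_k'^{\,2}}{\nu_k}
\ \ge\ \sum_k\frac1{n_k}\left(\int_{Q_0} dQ\,\sqrt R\;|\nu_k'|\right)^{2},
\label{eq:sharp}
\end{equation}
by the Cauchy--Schwarz inequality. The gain in each bin is thus at least
$\langle\sqrt R\rangle^2$, where the average involves the signal alone. Equality
holds for $\nu_k\propto\sqrt R\,|\nu'_k|$. Our quoted results use only the
weaker Eq.~(\ref{eq:main}).

It remains to evaluate $R_0$. At leading order the single-Higgs cross section
is $\sigma_H(E)\propto\Phi(\ln(M_H/E))$, and hence
\begin{equation}
R(Q)=\frac{\sigma_H(E_2M_H/Q)}{\sigma_H(E_1M_H/Q)}\,,\qquad
R_0=\frac{\sigma_H(50~{\rm TeV})}{\sigma_H(E_1/2)}\,.
\label{eq:RH}
\end{equation}
We insert the N$^3$LO values in Table~\ref{tab:sigma}, which amounts to
neglecting the energy dependence of the $K$ factor. Their logarithmic slopes
decrease, as (A3) requires. A concave function lies above a chord between its
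end points and below its extension outside them. Therefore
\begin{equation}
\begin{aligned}
\sigma_H(50~{\rm TeV})&\ge146.65\,(50/27)^{1.298}~{\rm pb}=326~{\rm pb}\,,\\
\sigma_H(6.5~{\rm TeV})&\le16.85\,(6.5/7)^{1.797}~{\rm pb}=14.75~{\rm pb}\,,
\end{aligned}
\end{equation}
and we obtain
\begin{equation}
R_0\ge19\quad(E_1=14~{\rm TeV})\,,\qquad R_0\ge22\quad(E_1=13~{\rm TeV})\,.
\label{eq:R0}
\end{equation}
As a check, $\sigma(gg\to HH)$ grows by $1224/36.69=33$ from 14 to 100
TeV~\cite{mos}. Its softest component, the squared triangle diagram, is
$0.263$ and $0.208$ of the SM rate at the two energies~\cite{chang}, and so
grows by a factor of 26. Both factors exceed 19.

\begin{table}[t]
\caption{Cross sections for $gg\to H$ at 7, 8 and 14 TeV~\cite{n3lo}, 27
TeV~\cite{cepeda} and 100 TeV~\cite{contino}. The last row is the slope of
$\ln\sigma_H$ against $\ln E$ from the preceding energy.}
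\label{tab:sigma}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$E$ [TeV] & 7 & 8 & 14 & 27 & 100\\
\hline
$\sigma_H$ [pb] & 16.85 & 21.42 & 54.67 & 146.65 & 802\\
Slope & & 1.797 & 1.674 & 1.502 & 1.298
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results}
\label{sec:results}

For $b\bar b\gamma\gamma$ and $b\bar b\tau^+\tau^-$ we take the ATLAS 68\% CL
intervals $[1-w_-,1+w_+]$ from Table 2 of Ref.~\cite{hllhc}, in scenario S3.
They include systematic uncertainties. Profiling over nuisance parameters can
only lower $q$, so the purely statistical $q$ is at least 1 at both end points.
With $t=\lambda_{3H}-1$, we keep the quadratic and cubic terms,
$q=It^2+Jt^3$. Then $I-Jw_-\ge w_-^{-2}$ and $I+Jw_+\ge w_+^{-2}$, and
eliminating $J$ gives
\begin{equation}
I\ \ge\ \frac{w_+^3+w_-^3}{w_+^2w_-^2\,(w_++w_-)}\ \ge\ \frac1{w_+w_-}\,.
\end{equation}
We widen each interval by its rounding error. This gives
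$(w_-,w_+)=(0.55,0.75)$ for $b\bar b\gamma\gamma$ and $(0.55,0.65)$ for
$b\bar b\tau^+\tau^-$, both with 3 ab$^{-1}$. For the full ATLAS+CMS combination
it gives $(0.265,0.295)$ with 6 ab$^{-1}$.

For $4b$ we take the jet-free analysis of Yang and Li~\cite{yangli}. It is a
fast-simulation study with CMS Run 2 triggers, ending in a single counting bin.
We show in Appendix~\ref{app:4b} that its results for 450 fb$^{-1}$ correspond
to the signal and background yields
\begin{equation}
s=21-7.95\,t+1.38\,t^2\,,\qquad b=16\,,
\label{eq:4b}
\end{equation}
so that $I=7.95^2/37=1.71$.\footnote{We take $E_1=13$ TeV, the energy of the
cross sections quoted and the CMS analyses reproduced in Ref.~\cite{yangli}. For
13.6 TeV the factor 22 would become 20.}

\begin{table}[t]
\caption{Information per ab$^{-1}$ at the LHC and at 100 TeV, and the resulting
statistical precision at 68\% CL. The last row is an alternative that uses
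collaboration projections only. It is not part of the sum.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & & & & \multicolumn{2}{c}{$\delta\lambda_{3H}$ at 100 TeV}\\
Channel & $I_{\rm LHC}/\mathcal L$ & $R_0$ & $I_{100}/\mathcal L$
 & 3 ab$^{-1}$ & 30 ab$^{-1}$\\
\hline
$b\bar b\gamma\gamma$~\cite{hllhc} & 0.81 & 19 & 15.3 & 14.8\% & 4.7\%\\
$b\bar b\tau^+\tau^-$~\cite{hllhc} & 0.93 & 19 & 17.7 & 13.7\% & 4.3\%\\
$4b$~\cite{yangli} & 3.80 & 22 & 83.5 & 6.3\% & 2.0\%\\
\textbf{Sum} & & & \textbf{116.5} & \textbf{5.3\%} & \textbf{1.7\%}\\
\hline
ATLAS+CMS, all channels~\cite{hllhc} & 2.13 & 19 & 40.5 & 9.1\% & 2.9\%
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:results} applies Eqs.~(\ref{eq:main}) and (\ref{eq:R0}) to these
inputs. Treating the three final states as disjoint, we find
\begin{equation}
\delta\lambda_{3H}=5.3\%\quad(3~{\rm ab}^{-1})\,,\qquad
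\delta\lambda_{3H}=1.7\%\quad(30~{\rm ab}^{-1})\,.
\label{eq:result}
\end{equation}
This is about twice the information claimed in Ref.~\cite{park}. It is also more
than the events selected there could give with no background at all, as we show
in Appendix~\ref{app:ceiling}. At 84 TeV the bounds on $R_0$ fall by
$0.84^{1.298}=0.80$, and the precision with 30 ab$^{-1}$ is $1.9\%$.

The $b\bar b\gamma\gamma$ channel tests the method, because it has been simulated
directly at 100 TeV. The transfer says that $4.7\%$ or better is attainable with
30 ab$^{-1}$, and the dedicated analysis finds $3.2\%$~\cite{fcc}. In this
channel the transfer is conservative by a factor of two in information.

One may of course replace our $b\bar b\gamma\gamma$ entry by a dedicated result
with error $\delta_{\gamma\gamma}$:
\begin{equation}
(\delta\lambda_{3H})^{-2}=\delta_{\gamma\gamma}^{-2}
+101\,\mathcal L/{\rm ab}^{-1}\,.
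\end{equation}
The $7.5\%$ of Ref.~\cite{park} then becomes $4.6\%$. The $3.2\%$, $2.5\%$ and
$1.8\%$ of Ref.~\cite{fcc} become $1.6\%$, $1.5\%$ and $1.3\%$.

The $4b$ count alone has a second solution at $\lambda_{3H}=6.8$. It is removed
by the other channels, since Eq.~(\ref{eq:main}) holds for every
$\lambda_{3H}$. Outside $[0.45,1.75]$ each of the two ATLAS channels has
$q_{\rm LHC}\ge1$ with 3 ab$^{-1}$. Together they give $q_{100}\ge38$ there with
the same luminosity, which corresponds to more than $6\sigma$.

We now relax the assumptions. Suppose that, in every bin, the converted sample
has $|n_k'|$ at least $r_-$ times its ideal value and $n_k$ at most $r_+$ times
its ideal value. The definition of $I$ gives
\begin{equation}
I_{100}\ \ge\ \xi\,R_0\,I_{\rm LHC}\,,\qquad \xi=r_-^2/r_+\,.
\label{eq:robust}
\end{equation}
The sum in Table~\ref{tab:results} stays below $7.5\%$ with 3 ab$^{-1}$ for
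$\xi>0.51$. With 30 ab$^{-1}$ it stays below $2.5\%$ for $\xi>0.46$, and below
$1.8\%$ only for $\xi>0.88$.

As an illustration, vector-boson fusion violates (A2) and makes up about 5\% of
the LHC signal. Losing a similar share of the slope gives $r_-=0.95$. Suppose
also that errors in $Q$ shift the probability in step 1 by up to 7\%, always in
the unfavorable direction. Then $\xi=(0.95\times0.93)^2/1.07=0.73$, and
Eq.~(\ref{eq:result}) becomes $6.3\%$ and $2.0\%$. Neutrinos make $Q$ harder to
measure in $b\bar b\tau^+\tau^-$, but that channel carries only 15\% of the
information. Harder initial-state radiation, a denser underlying event, pile-up
and poorer forward tagging also affect $\xi$. They may matter most for the $4b$
classifier, which uses all reconstructed particles. Their size needs a
simulation, and we have not determined it.

Two neglected effects act in the opposite direction. A real analysis would not
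add the background of step 4. Also, the selected signal lies well above
threshold, so Eq.~(\ref{eq:sharp}) gives more than $R_0$. For a rough estimate,
the heavy-top amplitude vanishes at $\lambda_{3H}=(Q^2-M_H^2)/3M_H^2$. The
minimum of Eq.~(\ref{eq:4b}) at $\lambda_{3H}=3.88$ thus points to
$Q\simeq440$ GeV, where Eq.~(\ref{eq:RH}) gives $R\ge29$ instead of 22.

Finally, we consider systematic uncertainties in the dominant channel. Let
$\epsilon_s$ and $\epsilon_b$ be the relative uncertainties of the $4b$ signal
and background normalizations. Since $21/7.95=2.64$ and $16/7.95=2.01$,
\begin{equation}
(\delta\lambda_{3H})^2_{4b}=I_{100}^{-1}+(2.64\,\epsilon_s)^2
+(2.01\,\epsilon_b)^2\,.
\end{equation}
For $\epsilon_s=\epsilon_b=1\%$ this channel alone gives $7.1\%$ with 3
ab$^{-1}$ and $3.9\%$ with 30 ab$^{-1}$. At the larger luminosity the systematic
error equals the statistical one for $\epsilon_s=\epsilon_b=0.6\%$. This is far
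beyond the present accuracy of the signal cross section. Our improvement
concerns the statistical precision, and we claim no new value for the total
uncertainty.

\section{Conclusions}

Under (A1)--(A4), a 100 TeV collider reproduces any LHC measurement of
gluon-fusion Higgs-pair production with the luminosity multiplied by $R_0$, the
ratio of gluon luminosities at threshold. This holds for the whole likelihood,
and for any decay channel, classifier and background. Published cross sections
give $R_0\ge19$ relative to 14 TeV and $R_0\ge22$ relative to 13 TeV.

Applied to existing LHC studies, the transfer gives a statistical precision on
the THSC of $5.3\%$ with 3 ab$^{-1}$ and $1.7\%$ with 30 ab$^{-1}$. With the best
dedicated $b\bar b\gamma\gamma$ projections in place of ours, these become
$4.6\%$ and $1.3\%$. The $4b$ channel, so far regarded as marginal at 100 TeV,
supplies 72\% of the information in Table~\ref{tab:results}. That input rests on
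one simulation study~\cite{yangli}. With the ATLAS and CMS projections alone we
obtain $9.1\%$ and $2.9\%$, which do not improve on the best earlier figures.
Any later LHC result can be inserted directly into Eq.~(\ref{eq:main}).

\appendix

\section{More on the luminosity ratio and the rapidity map}
\label{app:map}

Here we prove Eq.~(\ref{eq:lemma}). The function $G(v)$ is positive and
log-concave for $v<0$, and vanishes for $v\ge0$. We write $u=u_1$, so that
$u_2=u-\Delta$, and take $Q<E_1$. Events with $Q\ge E_1$ have $R=\infty$ and are
dropped in step 1.

The luminosity is a convolution, $\Phi(u)=(G*G)(2u)$. A convolution of
log-concave functions is log-concave~\cite{prekopa}, so $\ln\Phi$ is concave.
The increment of a concave function over a step of fixed length is
non-increasing. Hence $\ln R=\ln\Phi(u-\Delta)-\ln\Phi(u)$ is non-decreasing in
$u$, and so in $Q$. This proves the second inequality. It also shows that
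$\ln\sigma_H$ is concave in $\ln E$, as used for Eq.~(\ref{eq:R0}).

For the first inequality, consider the shifted density
\begin{equation}
\tilde p(y)=p_2(y+\Delta)\propto G(u+y)\,G(u-y-2\Delta)\,.
\end{equation}
Its support, $u-2\Delta<y<-u$, contains the support $u<y<-u$ of $p_1$. On the
larger interval
\begin{equation}
\frac{p_1(y)}{\tilde p(y)}\propto\frac{G(u-y)}{G(u-y-2\Delta)}\,.
\end{equation}
This ratio vanishes for $y\le u$, and is non-decreasing in $y$ because $\ln G$
is concave. Both densities integrate to one, so $p_1-\tilde p$ changes sign
once, from negative to positive. The cumulative distributions $P_a$ of $p_a$
therefore satisfy $P_1(y)\le P_2(y+\Delta)$ for all $y$. With
Eq.~(\ref{eq:T}),
\begin{equation}
P_1(y-\Delta)\le P_2(y)=P_1(T(y))\,.
\end{equation}
Since $P_1$ is strictly increasing at $T(y)$, it follows that
$T(y)\ge y-\Delta$. Both $p_a$ are even, so $T$ is odd and
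$T(y)=-T(-y)\le y+\Delta$.

\section{More on the $4b$ input}
\label{app:4b}

Table I of Ref.~\cite{yangli} lists significances and intervals, from which we
infer the yields. For a background uncertainty $\sigma_b$, that paper uses
\begin{equation}
Z^2=2(s+b)\ln\frac{(s+b)(b+\sigma_b^2)}{b^2+(s+b)\sigma_b^2}
-\frac{2b^2}{\sigma_b^2}\ln\left[1+\frac{\sigma_b^2\,s}{b\,(b+\sigma_b^2)}\right].
\end{equation}
It quotes $Z=4.5$, $4.1$, $3.3$ and $1.8$ for $\sigma_b/b=0$, $0.1$, $0.2$ and
$0.5$. The values $s=21$ and $b=16$ give $4.48$, $4.06$, $3.28$ and $1.78$,
reproducing all four.

Without systematic uncertainties, the quoted 95\% CL region is
$[-0.35,3.1]\cup[4.6,8.1]$. For $n(1)=37$, Eq.~(\ref{eq:q}) reaches $q=3.84$ when
the yield changes by $+13.24$ or $-10.68$. The signal is quadratic in
$\lambda_{3H}$, which leaves two coefficients to be fixed. Those in
Eq.~(\ref{eq:4b}) produce the first change at $\lambda_{3H}=-0.35$ and $8.11$,
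and the second at $3.14$ and $4.62$. Four parameters thus reproduce eight
published numbers to their quoted accuracy.

\section{More on the BDT-selected $b\bar b\gamma\gamma$ sample}
\label{app:ceiling}

In any bin the signal $s_k+s_k't+c_kt^2$ is non-negative for all real $t$. This
gives the usual bound on an interference term, $s_k'^{\,2}\le4s_kc_k$. For any
binning or further selection of a given sample, therefore,
\begin{equation}
I=\sum_k\frac{s_k'^{\,2}}{s_k+b_k}\ \le\ 4\sum_kc_k\,\frac{s_k}{s_k+b_k}\ \le\ 4c\,,
\end{equation}
where $c$ is the coefficient of $\lambda_{3H}^2$ in the total signal yield.

After the BDT cut, Ref.~\cite{park} lists $2408.37$, $902.49$, $548.02$ and
$251.13$ signal events for $\lambda_{3H}=-3$, $0$, $1$ and $5$ with 3 ab$^{-1}$.
These simulated yields do not lie exactly on a parabola. The four choices of
three points give $c=36.9$, $46.5$, $48.9$ and $56.0$. Even the largest value
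implies $I\le224$, or $\delta\lambda_{3H}\ge6.7\%$. No reanalysis of that sample
can reach Eq.~(\ref{eq:result}).

\begin{thebibliography}{99}

\bibitem{atlasrun2}
ATLAS Collaboration, Phys.\ Rev.\ Lett.\ {\bf 133}, 101801 (2024).

\bibitem{hllhc}
ATLAS and CMS Collaborations, ``Highlights of the HL-LHC physics projections by
ATLAS and CMS,'' arXiv:2504.00672.

\bibitem{lc}
M.~Berggren {\it et al.}, arXiv:2603.19884.

\bibitem{muon}
K.~Cheung, J.~S.~Lee, S.~Lee and C.~Wang, arXiv:2608.01888.

\bibitem{park}
J.~Park, J.~Chang, K.~Cheung and J.~S.~Lee, arXiv:2003.12281.

\bibitem{mos}
M.~L.~Mangano, G.~Ortona and M.~Selvaggi, Eur.\ Phys.\ J.\ C {\bf 80}, 1030
(2020), arXiv:2004.03505.

\bibitem{fcc}
B.~Stapf {\it et al.}, ``Higgs self-coupling measurements at the FCC-hh,''
arXiv:2312.03513; E.~Gallo {\it et al.}, PoS DIS2024, 253 (2025).

\bibitem{gnn}
``Feasibility studies for $HH\to bb\tau\tau$ at the FCC-hh using graph-neural
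networks'' (2025), \url{https://repository.cern/records/p8y5f-23w42}.

\bibitem{yangli}
T.~Yang and C.~Li, ``Potential of di-Higgs observation via a calibratable
jet-free $HH\to4b$ framework,'' arXiv:2508.15048v1.

\bibitem{ehlq}
E.~Eichten, I.~Hinchliffe, K.~Lane and C.~Quigg, Rev.\ Mod.\ Phys.\ {\bf 56},
579 (1984).

\bibitem{reach}
G.~P.~Salam and A.~Weiler, ``Collider Reach,''
\url{http://collider-reach.web.cern.ch}.

\bibitem{ttw}
A.~Thamm, R.~Torre and A.~Wulzer, JHEP {\bf 07}, 100 (2015), arXiv:1502.01701.

\bibitem{blackwell}
D.~Blackwell, Ann.\ Math.\ Statist.\ {\bf 24}, 265 (1953).

\bibitem{cowan}
G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells, Eur.\ Phys.\ J.\ C {\bf 71}, 1554
(2011), arXiv:1007.1727.

\bibitem{kingman}
J.~F.~C.~Kingman, {\it Poisson Processes} (Oxford University Press, 1993).

\bibitem{chang}
J.~Chang, K.~Cheung, J.~S.~Lee, C.-T.~Lu and J.~Park, arXiv:1804.07130.

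\bibitem{n3lo}
C.~Anastasiou {\it et al.}, JHEP {\bf 05}, 058 (2016), arXiv:1602.00695.

\bibitem{cepeda}
M.~Cepeda {\it et al.}, arXiv:1902.00134.

\bibitem{contino}
R.~Contino {\it et al.}, arXiv:1606.09408.

\bibitem{prekopa}
A.~Pr\'ekopa, Acta Sci.\ Math.\ (Szeged) {\bf 34}, 335 (1973).

\end{thebibliography}

\end{document}
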